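# The upper tail of random walk intersections in the critical dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp logarithmic upper tail of the number of intersections of two simple random walks in $\mathbb Z^4$, and of three in $\mathbb Z^3$. The result covers all scales strictly between the typical and the maximal order, both for the intersection local time and for the intersection of the ranges. There is an explicit phase transition at $(\log T)^2$ intersections in dimension four and at $(\log T)^{3/2}$ in dimension three.

## 1. Introduction

Let $S^1,\dots,S^p$ be independent continuous-time simple random walks on $\mathbb Z^d$, with jump rate one, started at $0$. Write $\ell^i_T$ for their local times and $R^i_T$ for their ranges up to time $T$. Put
$$Q_T=\sum_x\prod_{i=1}^p\ell^i_T(x),\qquad J_T=|R^1_T\cap\dots\cap R^p_T|.$$

In the subcritical case $p(d-2)<d$, upper tails were found by König and Mörters [9] and Chen [4]. König and Mukherjee [10] proved a large deviation principle for the Brownian intersection measure. Mori [14] extended it to symmetric Markov processes, and Park [15] to a compactification of the whole space. These works require strict subcriticality. For the supercritical case $p(d-2)>d$, see Chen and Mörters [5] and Asselah and Schapira [1].

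We treat the critical case $p(d-2)=d$, that is,
$$(d,p)=(4,2)\quad\text{or}\quad(d,p)=(3,3).$$
Here $Q_T$ and $J_T$ are of order $\log T$, with Gamma limit laws going back to Le Gall [11]. The best previous sharp results known to me concern the two ends of the range of deviations $t$.

* Marcus and Rosen [13] and Rosen [17] treat $t$ up to order $\log T\,\log\log\log T$; see [3, Remark 2].
* Castell [3] finds the tail of $Q_T$ for $T\ll t\ll T^p$.
* Van den Berg, Bolthausen and den Hollander [2] treat two Wiener sausages, and Phetpradap [16] two ranges, for $t\asymp T$.

We fill the gap between these results.

### The result

Let $G$ be the Green function, $g=G(0)$, and $\mathcal E(f)=\frac1{2d}\sum_{\text{edges }xy}(f(x)-f(y))^2$. The lattice and continuum Sobolev constants are
$$\kappa_{\mathbb Z}=\sup_{f}\frac{\|f\|_{2p}^2}{\mathcal E(f)},\qquad \kappa=\sup_{\varphi}\frac{\|\varphi\|_{2p}^2}{\frac1{2d}\int|\nabla\varphi|^2},$$
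where $f$ is finitely supported and $\varphi\in C_c^\infty(\mathbb R^d)$. Set $A=\kappa^p$, whose value is given by the Aubin–Talenti theorem, and define $\Lambda_T$ as follows:

| $(d,p)$ | $A$ | $\Lambda_T$ |
|---|---|---|
| $(4,2)$ | $6/\pi^2$ | $(8/\pi^2)\log T$ |
| $(3,3)$ | $128/\pi^4$ | $(27/\pi^2)\log T$ |

Finally, let
$$\Phi_\Lambda(t)=\min_{u\ge0}\Big\{(p-1)u+\frac{t}{\Lambda+Au^{p-1}}\Big\}.$$

**Theorem.** *Let $T\to\infty$ and $t/\log T\to\infty$.*

*(i) If $t/T\to0$, then $\;-\log\mathbb P(g^pJ_T\ge t)\sim\Phi_{\Lambda_T}(t)$.*

*(ii) If $t/T^p\to0$, then $\;-\log\mathbb P(Q_T\ge t)\sim\min\{\Phi_{\Lambda_T}(t),\ p\,t^{1/p}/\kappa_{\mathbb Z}\}$.*

In dimension four, (i) reads
$$-\log\mathbb P(g^2J_T\ge t)\sim\begin{cases}\dfrac{\pi^2t}{8\log T},&\log T\ll t\le\dfrac{32}{3\pi^2}\log^2T,\\[3mm] \pi\sqrt{2t/3}-\dfrac43\log T,&\dfrac{32}{3\pi^2}\log^2T\le t\ll T.\end{cases}$$
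In dimension three the transition is of first order: at $t=4\Lambda_T^{3/2}A^{-1/2}$ the minimizer jumps from $0$ to $(\Lambda_T/A)^{1/2}$.

Part (ii) shows that Castell's formula $p\,t^{1/p}/\kappa_{\mathbb Z}$ holds for $t\gg(\log T)^{p/(p-1)}$ and fails for $t\ll(\log T)^{p/(p-1)}$. The two parts differ because
$$\kappa_{\mathbb Z}\ge g\ge1+\tfrac1{2d}>\kappa,$$
as one sees by taking $h=1_{\{0\}}$ in (2) below.

The formula for $\Phi$ describes a strategy. Each of $p-1$ walks pays $u$ to build a Sobolev profile. Their intersection is then a potential in which the remaining walk has an exponential tail on the scale $\Lambda_T+Au^{p-1}$. The term $\Lambda_T$ comes from fluctuations on all smaller scales. In the subcritical theory such fluctuations can be smoothed away, whereas here they enter the rate.

### Method and notation

The upper bound uses moment diagrams, as in [11], organized into trees in the spirit of Gallavotti and Nicolò [8]. Proposition 1 is an analogue of the Lipatov bound in $\phi^4_4$ theory [12], and is proved independently of it. We also use periodization [7] and the method of types, applied to intersection moments in [5, 9]. Since the rate need not be convex in $\log t$, Markov's inequality alone does not suffice. We instead sample intersection points and choose their number adaptively.

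Put $q=p/(p-1)$, and note that $(d-2)(p-1)=2$. Standard random walk estimates are used freely; see [18]. In particular, $G(x)\sim a_d|x|^{2-d}$ with $a_4=2/\pi^2$ and $a_3=3/(2\pi)$. Hence
$$G(x,y)G(y,z)\le CG(x,z)\big(G(x,y)+G(y,z)\big),\qquad 2^{p-1}\!\!\sum_{|x|\le\sqrt T}\!\!G(x)^p\sim\Lambda_T.\tag{1}$$
Duality and Hölder's inequality give
$$\langle h,Gh\rangle\le\kappa_{\mathbb Z}\|h\|_{(2p)'}^2,\qquad \|\sqrt V f\|_{(2p)'}^2\le\|V\|_q\|f\|_2^2.\tag{2}$$
The first inequality also holds on $\mathbb R^d$, with kernel $a_d|x-y|^{2-d}$ and constant $\kappa$.

The function $\Phi_\Lambda$ is concave and vanishes at $0$. Also
$$\Phi_\Lambda(t)\asymp\min(t/\Lambda,t^{1/p}),\qquad \Phi_0(t)=pt^{1/p}/\kappa,\qquad \Phi_\Lambda\le\Phi_{\Lambda+Av^{p-1}}+(p-1)v.\tag{3}$$

We treat both functionals together. Let $\omega^i=\ell^i$ in *case $Q$* and $\omega^i=g1_{R^i}$ in *case $J$*, and write $X=\sum_x\prod_i\omega^i(x)$.

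## 2. Primitive diagrams

An *$m$-diagram* $\Gamma$ consists of:

* sites $x_1,\dots,x_m\in\mathbb Z^d$, not necessarily distinct, modulo a common translation;
* $p$ linear orders on $[m]$, the first being the natural order.

Each order defines a path with $m-1$ edges. An edge $e=ab$ has length $|e|=|x_a-x_b|$. The *weight* $w(\Gamma)$ is the product of $G(x_a,x_b)$ over all $p(m-1)$ edges.

The *scale* of a length $r$ is $\operatorname{sc}(r)=\lfloor\log_2(1+r)\rfloor$. The scale of a diagram is that of its diameter. A diagram is *$\varepsilon$-thin* if no site carries more than $\varepsilon m$ points.

Fix $\eta\in(0,1/10]$. A *block* is a set $I\subset[m]$ with $|I|\ge2$ that is an interval in every order, and for which every edge leaving $I$ has length at least $(1+\operatorname{diam}I)/\eta$. A diagram is *primitive* if its only block is $[m]$. Constants in this section may depend on $\eta$, but not on the scale.

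**Proposition 1.** *Uniformly in $s\ge0$:*

*(a) The primitive $m$-diagrams of scale $s$ have total weight at most $C^m(m!)^{p-1}$.*

*(b) For every $\delta>0$ there is $\varepsilon>0$ such that, for large $m$, the $\varepsilon$-thin ones have total weight at most $e^{\delta m}A^m(m!)^{p-1}$.*

Call a path with edge scales $s_1,\dots,s_{m-1}$ *$(K,H)$-regular* if

* $\sum_j|s_{j+1}-s_j|\le Km$, and
* all but $Km/H$ of the $s_j$ belong to a set of at most $m^{4/5}$ integers, all larger than $3H$.

**Lemma 2.** *There is $K$ with the following property. For every integer $H\ge1$, if $\varepsilon$ is small and $m$ is large, then the $\varepsilon$-thin primitive $m$-diagrams of scale $s$ having a path that is not $(K,H)$-regular have total weight at most $A^m(m!)^{p-1}$.*

### Proof of Proposition 1(a) and Lemma 2

**Step 1: a random dyadic grid.** Normalize $x_1=0$ and put $D=2^d$. Let $y_a=x_a+\xi+U_a$, where $\xi$ is uniform on $[2^{s+2},3\cdot2^{s+2})^d$, the $U_a$ are uniform on $[0,1)^d$, and all are independent. The points $y_a$ lie in $\Delta_0=[0,2^{s+4})^d$.

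A dyadic cube of side $2^l$ has *level* $l$. For an edge $e=ab$, let $l_e$ be the level of the smallest dyadic cube containing $y_a$ and $y_b$. Put $s_e=\operatorname{sc}(|e|)$ and $z_e=(l_e-s_e)^+$. Then $\mathbb P(z_e\ge r)\le C2^{-r}$, and
$$|l_e^+-s_e|\le C+z_e,\qquad G(x_a,x_b)\le C2^{(d-2)(z_e-l_e)}.\tag{4}$$

Call a dyadic subcube of $\Delta_0$ *neutral* if it contains at least two points and its set of points is an interval in every order. We claim that, for a primitive diagram, the expected number of neutral cubes is $O(m)$.

First condition on $\xi$. Suppose that a unit dyadic cube meets $n$ of the cubes $x_a+\xi+[0,1)^d$. Its expected number of subcubes containing two points is at most $\sum_{r\ge0}\min(D^r,n^2D^{-r})\le Cn$. This handles levels $l\le0$.

Now take a neutral cube of level $l\ge1$ with point set $I$, so that $l\ge\operatorname{sc}(\operatorname{diam}I)-C$. There are $O(1)$ such cubes with $I=[m]$. If $I\ne[m]$, primitivity gives an edge $e$ leaving $I$ with $s_e\le\operatorname{sc}(\operatorname{diam}I)+C$. At most $m$ sets $I$ occur, and each accounts for $O(1)$ cubes with $l<s_e$. Every other cube contains an endpoint of $e$ and satisfies $s_e\le l<l_e$. There are at most $2\sum_ez_e$ of these. This proves the claim.

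Hence, with probability at least $1/2$,
$$\sum_ez_e+\#\{\text{neutral cubes}\}\le C_1m.\tag{5}$$

**Step 2: the tree of cubes.** Let $\mathcal T$ consist of the dyadic subcubes of $\Delta_0$ containing at least two points, together with their children containing exactly one point. The latter are the leaves.

The point sets of these cubes form a *reduced tree* with fewer than $2m$ vertices, each having at most $D$ children. For a vertex $I$, let $n_I$ be the number of cubes of $\mathcal T$ with point set $I$. Let $r_i(I)$ be the number of maximal intervals of $I$ in order $i$, and put $r(I)=\frac1p\sum_ir_i(I)$. Counting the entrances of each path into each cube, and using $d-2=d/p$, gives
$$\prod_e2^{-(d-2)l_e}\prod_{\text{leaves }\Delta}|\Delta|=D\,|\Delta_0|\prod_ID^{-n_Ir(I)}.\tag{6}$$

For an ordered pair of distinct leaves, let $\alpha,\beta$ be their distances in the reduced tree to their lowest common ancestor. Put $\theta=D^{-1/(2p)}$ and $\Xi_1=\sum_I(n_I-1)r(I)$.

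An edge leaves $\alpha_e+\beta_e$ sets, and at most $2r_i(I)$ edges of path $i$ leave $I$. Moreover, $r(I)>1$ implies $r(I)\le(p+1)(r(I)-1)$, while (5) controls the sets with $r(I)=1$. Therefore, under (5),
$$\prod_ID^{-n_Ir(I)}\le C^mD^{-|\mathcal T|}D^{-\Xi_1/(p+1)}\prod_e\theta^{\alpha_e+\beta_e}.\tag{7}$$

**Step 3: sums over pairs.** Consider a set of at most $mm'$ ordered pairs, where $m'=D^{h'}\ge1$. At most $m\min(D^\alpha,D^\beta,D^{h'})$ of them have given $\alpha,\beta$. Since $\theta<1<\theta D^{1/2}$, for small $c>0$ the sum over this set satisfies
$$\sum\theta^{\alpha+\beta}e^{2c(|\alpha-h'|+|\beta-h'|)}\le m\Big(\sum_{\alpha\ge1}\theta^\alpha D^{\min(\alpha,h')/2}e^{2c|\alpha-h'|}\Big)^2\le Cm\,(m')^{1/q}.\tag{8}$$

Let $\nu_I=\sum_{a\in I}\theta^{\operatorname{dist}(a,I)}$, with distance taken in the reduced tree. Then $\sum_I\nu_I\le Cm$, so at most $Cm^{3/4}$ vertices have $\nu_I>m^{1/4}$.

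Call a pair *bad* if its lowest common ancestor has $\nu_I\le m^{1/4}$, or if it lies in a cube of level at most $4H$. The sum of $\theta^{\alpha+\beta}$ over pairs of the first kind is at most
$$\sum_{\nu_I\le m^{1/4}}\nu_I^2\le Cm^{5/4}.$$
For a thin diagram there are at most $C2^{4dH}\varepsilon m^2$ pairs of the second kind. By (8), for small $\varepsilon$ and large $m$,
$$\sum_{\text{bad pairs}}\theta^{\alpha+\beta}\le e^{-H}m^{1+1/q}.\tag{9}$$

**Step 4: summation.** Put $h=\log_Dm$ and
$$\Xi_2=\sum_e\big(|\alpha_e-h|+|\beta_e-h|+H1_{\{e\text{ bad}\}}\big).$$
For Proposition 1(a), omit the last term, so that (9) is not needed.

Fix $\mathcal T$. By (8) and (9), the pair weights $\theta^{\alpha+\beta}\exp\{c(|\alpha-h|+|\beta-h|+H1_{\rm bad})\}$ sum to at most $Cm^{1+1/q}$. An ordering of the leaves is determined by its set of $m-1$ directed edges. Hence
$$\sum_{p\text{ orderings}}e^{c\Xi_2}\prod_e\theta^{\alpha_e+\beta_e}\le\Big(\frac{(Cm^{1+1/q})^{m-1}}{(m-1)!}\Big)^p\le C^m(m!)^{p-1}.$$
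There are at most $C^m$ shapes of reduced tree. Given the shape and the numbers $n_I$, there are at most $D^{|\mathcal T|}$ trees $\mathcal T$. For small $c$, the factor $e^{c\Xi_1}D^{-\Xi_1/(p+1)}$ is at most $\prod_Ie^{-c(n_I-1)}$, whose sum over $(n_I)$ is at most $C^m$.

After summation over $x$, the law of $y$ has density at most $D/|\Delta_0|$. The volume of the set of $y$ giving a prescribed labelled tree is the product of its leaf volumes. Combining (4), (6) and (7), we obtain
$$\sum_\Gamma w(\Gamma)\,\mathbb E\big[e^{c(\Xi_1+\Xi_2)};\text{(5) holds}\big]\le C^m(m!)^{p-1},\tag{10}$$
with $c,C$ independent of $H$. This proves Proposition 1(a).

Suppose now that (5) holds and $\Xi_1+\Xi_2\le K_0m$. If $a$ is an endpoint of $e$, then $l_e$ minus the level of the leaf of $a$ equals $\sum n_I$, summed over the sets $I\ni a$ that $e$ leaves. Thus, along each path,
$$\sum_j|l_{e_{j+1}}-l_{e_j}|\le\Xi_2+2p\,\Xi_1.$$
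Also, all but $(K_0+C_1)m/H$ edges are not bad and have $z_e\le H$. Their levels exceed $4H$ and take at most $Cm^{3/4}$ values. By (4), every path is $(K,H)$-regular for large $m$, with $K$ depending only on $K_0$ and $\eta$. Taking $K_0$ large in (10) proves Lemma 2. ∎

### Proof of Proposition 1(b)

For translation-invariant functions on $(\mathbb Z^d)^m$, take $\ell^p$ norms modulo translation. Let $\operatorname{Sym}$ denote the average over permutations of the coordinates.

Let $F_0(x)=\prod_jG(x_j,x_{j+1})$ if $x$ has scale $s$ and its natural path is $(K,H)$-regular, and let $F_0(x)=0$ otherwise. The diagrams of scale $s$ whose paths are all regular have total weight $(m!)^{p-1}\|\operatorname{Sym}F_0\|_p^p$. By Lemma 2, it suffices to prove, uniformly in $s$, that
$$\|\operatorname{Sym}F_0\|_p\le(\kappa+o_H(1))^m\quad\text{for large }m.\tag{11}$$
Here $o_H(1)\to0$ as $H\to\infty$.

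**Step 1: marks.** Give a regular path the following marks. Set $u_1=s_1$. Set $u_{j+1}=u_j$ if $|s_{j+1}-u_j|<H$, and $u_{j+1}=s_{j+1}$ otherwise.

The marks change at most $Km/H$ times and have total variation at most $Km$. There are $O(m)$ choices for $u_1$. So there are at most $e^{o_H(1)m}$ mark sequences. By the triangle inequality, we may fix one and replace $F_0$ by
$$F(x)=\prod_jG_{u_j}(x_j,x_{j+1}),\qquad G_u(x,y)=G(x,y)\,1\{|\operatorname{sc}(|x-y|)-u|<H\}.$$
Note that $\sum_yG_u(x,y)^p\le CH$.

There is a set $\mathcal U$ of at most $2Hm^{4/5}$ marks, all larger than $2H$, that contains all but $Km/H$ of the $u_j$. Let $I_u=\{j:u_j=u\}$ for $u\in\mathcal U$. Call the edge $(j,j+1)$ *internal* if $j$ and $j+1$ lie in the same $I_u$. Let $n$ be the number of internal edges. Then $m-1-n\le2Km/H+1$.

**Step 2: one torus for each mark.** For $u\in\mathcal U$, divide $\mathbb Z^d$ into cubic cells of side $2^{u-2H}$. Let $G_u^+(x,y)$ be the maximum of $G_u$ over the cells of $x$ and $y$. Let $\widetilde G_u$ be its periodization on the torus $\mathbb T_u$ of side $2^{u+2H}$, which has $2^{4dH}$ cells.

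We have $G_u^+(x,y)\le(1+o_H(1))a_d|x'-y'|^{2-d}$ whenever $x'\in x+[0,1)^d$ and $y'\in y+[0,1)^d$. The continuum form of (2) therefore gives
$$\langle h,G_u^+h\rangle\le(\kappa+o_H(1))\|h\|_{(2p)'}^2\quad\text{on }\mathbb Z^d.$$
Apply this to a periodic $h\ge0$ restricted to a uniformly translated fundamental cube. The range of $G_u^+$ is a fraction $O(2^{-H})$ of the side of that cube. So $\widetilde G_u$ satisfies the same inequality on $\mathbb T_u$, with a constant $\kappa'=\kappa+o_H(1)$. By (2), for every probability vector $\rho$ on $\mathbb T_u$,
$$\|\rho^{1/(2q)}\widetilde G_u\,\rho^{1/(2q)}\|_{2\to2}\le\kappa'.\tag{12}$$

The periodic kernel $\rho^{1/(2q)}G_u\,\rho^{1/(2q)}$ has norm at most $\kappa'$ on every torus covering $\mathbb T_u$. Indeed, a nonnegative top eigenvector can be averaged over the periods.

**Step 3: Hölder's inequality.** Given $x$, let $\rho_u$ be the probability vector on $\mathbb T_u$ that is constant on cells and gives each cell its empirical frequency among $(x_j)_{j\in I_u}$. The family $(\rho_u)$ takes at most $\mathcal N=(m+1)^{2^{4dH}|\mathcal U|}=e^{o(m)}$ values. Let $\operatorname{Av}$ average over permutations within the sets $I_u$. These permutations leave $(\rho_u)$ unchanged. Define
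$$\widetilde F(x)=\prod_{j\text{ internal}}\frac{\widetilde G_{u_j}(x_j,x_{j+1})}{(\rho_{u_j}(x_j)\rho_{u_j}(x_{j+1}))^{1/(2p)}}.$$

Freeze $(\rho_u)$, and draw the points with indices in $I_u$ independently from $\rho_u$. A maximal run of $l$ internal edges contributes the factor
$$\big\langle\sqrt{\rho_u},\,(\rho_u^{1/(2q)}\widetilde G_u\rho_u^{1/(2q)})^l\sqrt{\rho_u}\big\rangle\le(\kappa')^l$$
to the expectation of $\widetilde F$. By the method of types [6, Lemma 2.1.9], the sample has exactly the frozen cell frequencies with probability at least $1/\mathcal N$. Given this event, its cell sequence is a uniform rearrangement within each $I_u$. Hence $\operatorname{Av}\widetilde F\le\mathcal N(\kappa')^n$.

Hölder's inequality gives $(\operatorname{Av}F)^p\le(\operatorname{Av}\widetilde F)^{p-1}\operatorname{Av}(F^p\widetilde F^{1-p})$, and
$$F^p\widetilde F^{1-p}\le\prod_{j\text{ internal}}\big(\rho_{u_j}^{1/(2q)}G_{u_j}\rho_{u_j}^{1/(2q)}\big)(x_j,x_{j+1})\prod_{j\text{ not internal}}G_{u_j}(x_j,x_{j+1})^p.$$
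Let $M$ be the largest period. Sum over $x$ modulo $M\mathbb Z^d$ and divide by $M^d$. For each fixed $(\rho_u)$, the right side gives $M^{-d}\langle1,K_1\cdots K_{m-1}1\rangle$, where the $K_j$ are operators on the torus of side $M$. Their norms are at most $\kappa'$ for internal edges and at most $CH$ for the others. Consequently
$$\|\operatorname{Sym}F\|_p^p\le\|\operatorname{Av}F\|_p^p\le\mathcal N^p(\kappa')^{pn}(CH)^{2Km/H+1}.$$
This proves (11). ∎

## 3. All diagrams

Consider $(k+1)$-diagrams of diameter at most $2N$, where $N\ge2$. The *defect* of such a diagram is $k$ minus its number of blocks. Its *depth* is the largest number of blocks containing one point. Put
$$\beta_s=2^{p-1}\!\!\sum_{\operatorname{sc}(|x|)=s}\!\!G(x)^p\asymp1,\qquad \Lambda^{(N)}=\sum_{s\le\operatorname{sc}(2N)}\beta_s,\qquad \lambda(u)=\Lambda^{(N)}+Au^{p-1}.$$

**Proposition 3.** *(a) These diagrams have total weight at most $C_k(\log N)^k$.*

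*(b) For every $\delta>0$ there are $\eta,\varepsilon>0$ such that, for large $k$ and all $N$, the $\varepsilon$-thin diagrams of defect $n$ have total weight at most*
$$e^{\delta k}\lambda(n)^ke^{-(p-1)n}.$$
*For those that also have depth at least $r$, the bound can be multiplied by $4^k/(r-1)!$.*

**Proof.** Any two blocks are nested or disjoint. Otherwise, in the first path, each would contain an edge leaving the other, and each would have a strictly larger diameter than the other. Thus blocks and singletons form a plane tree. If its $j$ blocks have $v_1+2,\dots,v_j+2$ children, then the defect is $n=k-j=\sum_iv_i$.

Represent each child of a block by its first point. This defines a *quotient diagram* for that block. The tree and the quotients determine $\Gamma$.

Each edge of $\Gamma$ corresponds to one quotient edge. Its length changes by a factor in $[1-2\eta,1+2\eta]$, and the edge is unchanged unless its length is at least $1/\eta$. So, for small $\eta$, the weight $w(\Gamma)$ is at most $e^{\delta k}$ times the product of the quotient weights. The scales of the quotients decrease strictly from parent to child.

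Each quotient is primitive for the parameter $\eta/4$. Indeed, suppose it had a proper $(\eta/4)$-block of diameter $\rho$. The union of the corresponding children would be an interval in every order and have diameter at most $2\rho$. Edges from this union to the other children would have length at least $4(1+\rho)/(\eta(1+2\eta))$. The union would then be a block of $\Gamma$ lying strictly between the parent and its children, which is impossible.

Let $b_v$ be the supremum over $s$ of $\beta_s^{-1}$ times the total weight of possible quotients with $v+2$ points and scale $s$. Then $b_0\le1$. For a given tree with $j$ blocks, the sum of $\prod\beta_s$ over the permitted scales is at most $(\Lambda^{(N)})^j/j!$ times the number of orderings of its blocks in which parents come first. To see this, represent the scales by consecutive intervals of lengths $\beta_s$ and compare volumes.

A tree with such an ordering is built by splitting leaves $j$ times. The numbers of available leaves at these steps are distinct integers in $[1,k]$, so their product is at most $k!/(k-j)!$. Hence the diagrams of defect $n$ have total weight at most
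$$e^{\delta k}\binom kn(\Lambda^{(N)})^{k-n}\sum_{v_1+\dots+v_j=n}\prod_ib_{v_i}.\tag{13}$$
Together with Proposition 1(a), this proves (a).

For (b), fix a small $\gamma>0$, and then take $\varepsilon$ small and $k$ large. Proposition 1 gives
$$b_v\le(C(\gamma k)^{p-1})^v\quad(v\le\gamma k),\qquad b_v\le e^{\delta v}A^v(v!)^{p-1}\quad(v>\gamma k).$$
The positions and values of the $v_i>\gamma k$ can be chosen in $e^{o(k)}$ ways. If the other $v_i$ sum to $n'$, there are at most $k^{n'}/n'!$ choices for them. Their total contribution is at most
$$\frac{(C\gamma^{p-1}k^p)^{n'}}{n'!}\le A^{n'}(n'!)^{p-1}\exp(C\gamma^{1/q}k).$$
For small $\gamma$, the sum in (13) is therefore at most $e^{2\delta k}A^n(n!)^{p-1}$. Now use $n!\le e^{o(k)}(n/e)^n$ and the binomial theorem, and rename $\delta$.

If the depth is at least $r$, there is a chain of $r$ blocks, each a child of the preceding one. The steps at which they split can be chosen in at most $2^k$ ways. At each such step after the first, the leaf must be a child of the preceding block. These $r-1$ steps allow at most $\prod_i(v_i+2)\le2^k$ choices in total. They replace $r-1$ distinct positive integer factors, whose product is at least $(r-1)!$. ∎

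## 4. The upper bound

Take $N=\sqrt T\,\Phi_{\Lambda_T}(t)$. The probability that a walk leaves the ball $B_N$ before time $T$ is at most $C\exp(-c\min(N^2/T,N))$, which is negligible. By (1) and (3),
$$\Phi_{\Lambda^{(N)}}(t)\ge(1-o(1))\Phi_{\Lambda_T}(t).$$
We may therefore run the walks forever and count only sites in $B_N$. In this section write $\Phi=\Phi_{\Lambda^{(N)}}$ and $\mu(x)=1_{B_N}(x)\prod_i\omega^i_\infty(x)$. We bound $\mathbb P(\mu(B_N)\ge t)$.

Fix a small $\delta$ with $1/\delta$ an integer, and take $\eta,\varepsilon$ from Proposition 3. Constants may depend on $\delta$, except those in terms written $O(\delta)$.

**Step 1: meetings.** A *meeting* is a tuple $(x,\tau_1,\dots,\tau_p)$ with $S^i_{\tau_i}=x\in B_N$ for all $i$. Define a measure $\mathfrak m$ on meetings whose site marginal is $\mu$. In case $Q$, use Lebesgue measure in the times. In case $J$, put mass $g^p$ on the tuple of first hitting times of each common site.

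A sequence of $k$ meetings, preceded by the origin, defines a $(k+1)$-diagram by ordering the visits of each walk. In case $J$ we consider only sequences of distinct sites. The Markov property gives
$$\mathbb E\,\mathfrak m^{\otimes k}\{\text{sequences defining }\Gamma\}\le k!\,w(\Gamma).\tag{14}$$
In case $J$ this uses $\mathbb P_x(\text{hit }y)=G(x,y)/g$.

**Step 2: heavy sites in case $Q$.** Let $V\ge0$ be supported on a set $Y$ of $b$ sites, with $\|V\|_q\le(1-\delta)/\kappa_{\mathbb Z}$. By (2), the matrix $K=\sqrt VG\sqrt V$ has norm at most $1-\delta$.

Expand $(1-K)^{-1}$ in paths and erase loops. The loops at each site contribute at most $1/\delta$. So (1) gives $(1-K)^{-1}(y,y')\le C_{b,\delta}G(y,y')$. The Feynman–Kac Green function $G^V=G+G\sqrt V(1-K)^{-1}\sqrt VG$ therefore satisfies
$$G^V(x,x')\le G(x,x')\Big(1+C_{b,\delta}\sum_{y\in Y}\big(G(x,y)+G(x',y)\big)\Big),\qquad \mathbb E_xe^{\langle V,\ell_\infty\rangle}\le C_{b,\delta}.\tag{15}$$
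Choose $M(b)$ so that $G^V\le e^{\delta/p}G$ when both arguments are at distance at least $M(b)$ from $Y$.

Choose rapidly decreasing small constants $\varepsilon_0>\dots>\varepsilon_{1/\delta}$, and put $Y_i=\{\mu\ge\varepsilon_it\}$.

* If $\mu(Y_{1/\delta})\ge t$, choose a subset $Y\subset Y_{1/\delta}$ of bounded cardinality and mass at least $t$. Put $Z=\varnothing$.
* Otherwise $|Y_i|\le1/\varepsilon_i$ for all $i$, and $\mu(Y_{i+1}\setminus Y_i)\le\delta t$ for some $i$. Put $Y=Y_i$. Let $Z$ consist of the sites outside $Y_{i+1}$ at distance at least $M(|Y|)$ from $Y$.

If the $\varepsilon_i$ decrease fast enough, the second construction discards mass at most $2\delta t$. Thus $\{\mu(B_N)\ge t\}$ is covered by boundedly many events $\mathcal B$. On each of them $b=|Y|$ is fixed, and
$$\mu(Z)\ge t_1,\qquad\mu(Y)\ge t_2,\qquad t_1+t_2\ge(1-4\delta)t,$$
for fixed $t_1,t_2\in\{0,\delta t,\dots,t\}$.

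On $\mathcal B$, Hölder's inequality and the arithmetic–geometric mean inequality give $\sum_i\|\ell^i_\infty\|_{\ell^p(Y)}\ge pt_2^{1/p}$. Hence there are potentials $V_i$ as above, with values taken from a fixed finite net, such that
$$\sum_i\langle V_i,\ell^i_\infty\rangle\ge\psi:=(1-\delta)^2pt_2^{1/p}/\kappa_{\mathbb Z}.\tag{16}$$

In case $J$, simply take $\mathcal B=\{\mu(B_N)\ge t\}$, $Y=\varnothing$, $Z=B_N$, $t_1=t$ and $t_2=\psi=0$.

If $t_1=0$, use $\prod_{y\in Y}\mu(y)\ge ct^b$. Then (14)–(16) and Proposition 3(a) give
$$\mathbb P(\mathcal B)\le Ce^{-\psi}(t^{-1}\log N)^b\le Ce^{-\psi}.$$
Assume from now on that $t_1>0$.

**Step 3: an adaptive sample.** Put $\phi=\Phi(t_1)$, which tends to infinity. Let $k_0=\lfloor\phi/p\rfloor$ and $k_1=\lceil\phi\rceil$.

On $\mathcal B$, sample one meeting at each site of $Y$. Then sample independent meetings over $Z$, always using normalized restrictions of $\mathfrak m$. Let $\Gamma_k$ be the diagram of the first $k$ meetings, and let $n_k$ be its defect. For $k\ge b$, the law of these meetings has density at most $Ct_1^{-k}$ with respect to $\mathfrak m^{\otimes k}$.

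With conditional probability at least $e^{-o(\phi)}$, all the $\Gamma_k$ with $k_0\le k\le k_1+1$ are defined and $\varepsilon$-thin. In case $J$, the sites are distinct with probability at least $(1-Ck_1/t)^{k_1}$. In case $Q$, the expected number of coincident pairs is at most $\varepsilon_0(k_1+1)^2/\delta$, so it suffices to take $\varepsilon_0$ small. We work on this event.

The inequality $\phi\le(p-1)k_0+t_1/\lambda(k_0)$ gives $k_0\lambda(k_0)\le t_1$. So we can let $k$ be the largest integer in $[k_0,k_1]$ with
$$k\lambda(n_k)\le t_1.\tag{17}$$
We claim that either $\Gamma_k$ has depth at least $\delta k$, or
$$k+(p-1)n_k\ge(1-O(\delta))\phi.\tag{18}$$

This is clear if $k=k_1$. Otherwise $k+1>t_1/\lambda(n_{k+1})$, and the definition of $\Phi$ gives $k+1+(p-1)n_{k+1}\ge\phi$. The new point has at most $2p$ neighbours in the $p$ orders. A block of $\Gamma_k$ containing none of them remains a block. So if the depth is less than $\delta k$, then $n_{k+1}\le n_k+1+2p\delta k$. This proves the claim.

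**Step 4: conclusion.** Sum over the possible values $(k,n)$ of $(k,n_k)$. Use (16) to insert the factor $\exp(\sum_i\langle V_i,\ell^i_\infty\rangle-\psi)$, with the $V_i$ supported on the sites of the first $b$ meetings. The potentials replace $G$ by $G^{V_i}$ in (14). Only boundedly many edges touch $Y\cup\{0\}$, so by (15) this costs a factor at most $Ce^{\delta k}$.

By Proposition 3(b) and (17), the contribution of $(k,n)$ is at most
$$Ce^{-\psi+2\delta k}\,t_1^{-k}\,k!\,\lambda(n)^ke^{-(p-1)n}\le\exp\{-\psi-k-(p-1)n+O(\delta)k\}.$$
Diagrams of depth at least $\delta k$ carry an additional factor that is superexponentially small in $\phi$. For the others, use (18). Together with the case $t_1=0$, this gives
$$\mathbb P(\mathcal B)\le\exp\big\{-(1-O(\delta))\big(\Phi(t_1)+pt_2^{1/p}/\kappa_{\mathbb Z}\big)\big\}.$$
In case $J$ this is the required bound. In case $Q$, concavity gives
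$$\Phi(t_1)+pt_2^{1/p}/\kappa_{\mathbb Z}\ge(1-4\delta)\min\{\Phi(t),\,pt^{1/p}/\kappa_{\mathbb Z}\}.$$
Let $\delta\to0$. ∎

## 5. The lower bound

Write $L=\log T$, $\Lambda=\Lambda_T$ and $\Phi=\Phi_\Lambda(t)$. Fix a small $\delta>0$, with the same convention on constants as before. By (3), $\Phi\sim pt^{1/p}/\kappa$ when $t\ge L^4$. It therefore suffices to give three strategies:

* one of cost $pt^{1/p}/\kappa_{\mathbb Z}$ in case $Q$;
* one of cost $pt^{1/p}/\kappa$ in case $J$, for $t\ge L^4$;
* one of cost $\Phi$ in both cases, for $t\le L^4$.

The first is as in [3]. Take a finitely supported $f\ge0$ with $\|f\|_2=1$ that is nearly optimal for $\kappa_{\mathbb Z}$. Put $T'=(1+\delta)t^{1/p}/\|f\|_{2p}^2\le T$. The Donsker–Varadhan lower bound gives $\ell_{T'}\ge T'f^2/(1+\delta)$ with probability at least $\exp(-(1+o(1))T'\mathcal E(f))$. If all $p$ walks do this, then $Q_T\ge t$.

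The other two strategies use the following construction.

### 5.1 Independent pieces

Choose a smooth $\varphi\ge0$, supported in $\{1/2<|x|<1\}$, with $\frac1{2d}\int|\nabla\varphi|^2=1$ and $\|\varphi\|_{2p}^2\ge(1-\delta)\kappa$. This is possible by translation and scale invariance. For large $N$, put
$$f=N^{1-d/2}\varphi(\cdot/N),\qquad U=\{f>0\}\subset\mathbb Z^d,\qquad V=(f/\|f\|_{2p})^{2p-2}.$$
Then $\mathcal E(f)\to1$, $\|V\|_q=1$, $V\le CN^{-2}$, and $\sum Vf^2=\|f\|_{2p}^2\to\|\varphi\|_{2p}^2$.

Let $\nu$ be uniform on $B_N$, let $\tau$ be the exit time from $B_{2N}$, and put $\mathcal A_s=\int_0^sV(S_r)\,dr$. The killed walk, time-changed by $\mathcal A$, is a $V$-symmetric chain on $U$ whose Dirichlet form at $f$ is at most $\mathcal E(f)$. Jensen's inequality for its spectral measure gives
$$\|f\|_\infty\sum_xV(x)f(x)\,\mathbb P_x(\mathcal A_\tau>a)\ge\|f\|_{2p}^2\exp\big(-a\mathcal E(f)/\|f\|_{2p}^2\big).$$
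Hence $\mathbb P_\nu(\mathcal A_\tau>a)\ge c\exp(-a/((1-2\delta)\kappa))$, with $c$ independent of $a$ and $N$.

Let $\chi(r)=\min(1,(r-a)^+)$. A *piece* is a path up to time $\tau$ with law proportional to $\chi(\mathcal A_\tau)\mathbb P_\nu$. Write $\widehat{\mathbb E}$ for its expectation.

By the local limit theorem, a walk started in $B_{2N+1}$ and killed on leaving $B_{CN}$ has, at time $N^2$, a law at least $c\nu$. Put $\kappa_*=(1-3\delta)\kappa$ and fix $a$ large. The Markov property then gives, as an inequality of measures for one walk,
$$\mathbb P\ge e^{-na/\kappa_*}\,\widetilde{\mathbb P}.\tag{19}$$
Under $\widetilde{\mathbb P}$, the walk begins with $n$ independent pieces, each preceded by a bridge of duration $N^2$ inside $B_{CN}$.

Let $\omega$ be the local time of one piece in case $Q$, and $g$ times the indicator of its range in case $J$.

**Lemma 4.** *As $N\to\infty$, uniformly for points in $U$,*
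$$\widehat{\mathbb E}\prod_{j=1}^r\omega(x_j)\le CN^{2-d}\sum_{\pi\in\mathfrak S_r}\prod_{j<r}G(x_{\pi(j)},x_{\pi(j+1)})\qquad(r\le3),\tag{20}$$
$$\langle V,\widehat{\mathbb E}\omega\rangle\ge a-o(1).\tag{21}$$
*If $\log N\le|x-y|\le N/\log N$, then*
$$\widehat{\mathbb E}[\omega(x)\omega(y)]\ge2G(x,y)\big(\widehat{\mathbb E}\omega(x)-o(N^{2-d})\big).\tag{22}$$

**Proof.** The law of a piece is at most $C\mathbb P_\nu$, and $G\nu\le CN^{2-d}$. This gives (20).

Let $\mathcal A'$ be an independent copy of $\mathcal A_\tau$ under $\mathbb P_y$, and let $H_x$ be the hitting time of $x$. Define
$$h(x,y)=\mathbb E_\nu\!\int_0^\tau\!1_{\{S_s=x\}}\chi(\mathcal A_s+\mathcal A')\,ds,\qquad h'(x,y)=g\,\mathbb E_\nu[\chi(\mathcal A_{H_x}+\mathcal A');H_x<\tau].$$
The expectation $\mathbb E_\nu[\chi(\mathcal A_\tau)\omega(x)]$ equals $h(x,x)$ in case $Q$ and $h'(x,x)$ in case $J$.

By transience, $\int_0^\infty\mathbb P_0(S_s=0)\min(1,sN^{-2})\,ds\to0$. Since $\chi$ is Lipschitz, the Markov property at $H_x$ gives $h-h'=o(N^{2-d})$. In case $Q$, (21) holds because every piece has $\mathcal A_\tau\ge a$. Case $J$ follows because $\sum V\le CN^{d-2}$.

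By reversibility,
$$h(x,y)=\mathbb E_x\int_0^\tau\nu(S_s)\chi(\mathcal A_s+\mathcal A')\,ds.$$
Walks started in $U$ at distance at most $N/\log N$ can be coupled to merge before time $N^2/\log N$, and before exiting, with probability $1-o(1)$. Their additive functionals then differ by $o(1)$. Also $\tau/N^2$ is bounded in $L^2$. So moving either argument of $h$ by at most $N/\log N$ changes it by $o(N^{2-d})$.

Finally, split $\mathbb E_\nu[\chi(\mathcal A_\tau)\omega(x)\omega(y)]$ according to the order of the two visits. Since $\chi$ is increasing, we may discard the increment of $\mathcal A$ between them. The killed Green function is $(1-o(1))G(x,y)$, so in case $Q$ we get the lower bound
$$(1-o(1))G(x,y)\big(h(x,y)+h(y,x)\big).$$
In case $J$ we get the same with $h'$, less the contribution of paths that make the visits in both orders. That contribution is at most $CN^{2-d}G(x,y)^2$. This proves (22). ∎

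Suppose now that $n\to\infty$ and $nN^{2-d}\to0$. Let $\bar\omega$ be defined like $\omega$ for the union of the $n$ pieces, restricted to $U$. Put $m=n\widehat{\mathbb E}\omega$ on $U$. By independence,
$$\widetilde{\mathbb E}\bar\omega(x)\sim m(x),\qquad \widetilde{\mathbb E}[\bar\omega(x)\bar\omega(y)]\sim m(x)m(y)+n\widehat{\mathbb E}[\omega(x)\omega(y)],\tag{23}$$
uniformly on $U$. In case $J$ this uses that the expected number of pieces visiting a given site is $O(nN^{2-d})=o(1)$.

### 5.2 Case $J$ with $t\ge L^4$

Take $n=\lceil(1+\delta)t^{1/p}/a\rceil$. Since $n^p\ll T$, we can choose $N$ with $n\ll N^{d-2}$ and $nN^2\ll T$. Apply (19) to all $p$ walks, and put $\bar X=\sum_x\prod_i\bar\omega^i(x)$. By Hölder's inequality, (20), (21) and (23),
$$\widetilde{\mathbb E}\bar X\sim\|m\|_p^p\ge(1-o(1))(na)^p,\qquad(\widetilde{\mathbb E}\bar X^2)^{1/p}\le(1+o(1))\|m\|_p^2+CnL^{1/p}.$$
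As $n^p\gg L$, Chebyshev's inequality gives $\widetilde{\mathbb P}(\bar X\ge t)\to1$. The expected time used is $O(nN^2)=o(T)$. Hence
$$\mathbb P(g^pJ_T\ge t)\ge\tfrac12e^{-pna/\kappa_*},$$
as required.

### 5.3 Both cases with $t\le L^4$

Let $u$ attain the minimum defining $\Phi$, and put
$$n=\lceil\kappa_*u/a+\sqrt\Phi\,\rceil,\qquad \lambda=(1-5\delta)(\Lambda+\kappa_*^pu^{p-1}).$$
Let $N$ be a power of two in $[T^{1/2-2\delta},T^{1/2-\delta}]$. Stop all walks when they leave the ball $B'$ of radius $T^{(1-\delta)/2}$. Its Green function $G'$ satisfies $G'\sim G$ on $U\cup\{0\}$.

Apply (19) to walks $2,\dots,p$, and put $W=\prod_{i\ge2}\bar\omega^i$.

**Step 1: the energy of $W$.** Let $\sigma=\sum f^2m^{p-1}$. By Hölder's inequality, (20) and (21),
$$\sigma\ge\|f\|_{2p}^2\langle V,m\rangle^{p-1}\ge\kappa_*^pu^{p-1},\qquad\sigma\asymp n^{p-1}.$$
Insert (23) into $\widetilde{\mathbb E}\langle fW,GfW\rangle$, and use $(\alpha+\beta)^{p-1}\ge\alpha^{p-1}+\beta^{p-1}$.

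The first term contributes at least $(1-o(1))\sigma^2$, because $\langle h,Gh\rangle\ge\langle h,f\rangle^2/\mathcal E(f)$ for every $h$. By (22) and the uniform continuity of $\varphi$, the second contributes at least
$$\sigma\,2^{p-1}\!\!\sum_{\log N\le|z|\le N/\log N}\!\!G(z)^p-o(\sigma L)\ge(1-4\delta-o(1))\,\sigma\Lambda.$$
Therefore
$$\widetilde{\mathbb E}\Big[\langle fW,G'fW\rangle-\lambda\sum f^2W\Big]\ge c\,\sigma(\sigma+\Lambda).\tag{24}$$

We also need a higher moment. Write $\zeta=nN^{2-d}$ and $G_{xy}=G(x,y)$. By (20), $\widetilde{\mathbb E}[\bar\omega(x)\bar\omega(y)\bar\omega(z)]$ is at most a constant times
$$\zeta^3+\zeta^2(G_{xy}+G_{xz}+G_{yz})+\zeta(G_{xy}G_{xz}+G_{xy}G_{yz}+G_{xz}G_{yz}).$$
Raise this to the power $p-1$, multiply by $N^{2-d}G_{xy}G_{xz}$, and sum over $U^3$. The three terms give $O(\sigma^3)$, $O(\sigma^2L)$ and $O(\sigma L^2)$. Hence
$$\widetilde{\mathbb E}\sum_xW(x)\big(G(fW)(x)\big)^2\le C\sigma(\sigma+\Lambda)^2.\tag{25}$$

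**Step 2: good starting points.** Given $W$, call $x\in U$ *good* if an independent walk from $x$, stopped on leaving $B'$, satisfies
$$\mathbb P_x(\langle W,\omega\rangle\ge t)\ge\pi_0:=\frac{\delta}{2g}\,e^{-(1+2\delta)t/\lambda}.$$
Call $x$ *crowded* if $\sum_{|y-x|\le L^{10}}G(x,y)W(y)>\sqrt L$. Let $Z$ be the set of sites with $W>0$ that are neither good nor crowded.

**Claim.** *For large $T$, the matrix $(G'(x,y)W(y))_{x,y\in Z}$ has no eigenvalue $\lambda'\ge\lambda$.*

Suppose its top eigenvalue is $\lambda'\ge\lambda$. Let $\psi>0$ be the corresponding eigenvector, maximal at $x\in Z$. We show that $x$ is good, which is a contradiction.

In case $Q$, the semigroup of the walk time-changed by $\int(W1_Z)(S_s)\,ds$ multiplies $\psi$ by $e^{-t/\lambda'}$ at time $t$. Started at $x$, this chain therefore survives to time $t$ with probability at least $e^{-t/\lambda'}$. So $x$ is good.

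In case $J$, we have $W=g^{p-1}$ on $Z$. Let $\Pi$ be the symmetric sub-Markov matrix of successive visits to $Z$. Since $G'|_Z=(1-\Pi)^{-1}$, its top eigenvalue is $\rho=1-g^{p-1}/\lambda'$. Run the Doob transform
$$\Pi^\psi(y,z)=\frac{\Pi(y,z)\psi(z)}{\rho\,\psi(y)}$$
for $r=\lceil(1+\delta)t/g^{p-1}\rceil$ steps.

Take an even integer $r_0\sim L^{3/4}$, so that $\rho^{-r_0}\to1$. Fix $y\in Z$. As no point of $Z$ is crowded, the expected number of visits to $Z\cap B(y,L^{10}/2)$ is at most $\sqrt L$ from any starting point. By the Markov property, this number has an exponential tail on the scale $\sqrt L$. A return to $y$ from outside that ball has probability $O(L^{-10})$. Thus
$$\Pi^{r_0}(y,y)\le Ce^{-cL^{1/4}}+CL^{-10}.$$
By the spectral theorem, $\rho^{-j}\Pi^j(y,y)\le\rho^{-r_0}\Pi^{r_0}(y,y)$ for $j\ge r_0$. So the transformed chain returns to $y$ within $r$ steps with probability at most
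$$\rho^{-r_0}(1-1/g)+CrL^{-10}=1-1/g+o(1).$$

Counting last visits, its first $r$ positions contain on average at least $r(1/g-o(1))$ distinct sites. They therefore contain at least $r/((1+\delta)g)\ge t/g^p$ distinct sites with probability at least $\delta/(2g)$. Since $\psi$ is maximal at $x$, the original law of $r$ steps from $x$ is at least $\rho^r$ times the transformed law. Finally, $\rho^r\ge e^{-(1+2\delta)t/\lambda}$. So $x$ is good, and the claim is proved.

The claim gives $\langle fW1_Z,G'fW1_Z\rangle\le\lambda\sum f^2W$. By (24),
$$c\,\sigma(\sigma+\Lambda)\le2\,\widetilde{\mathbb E}\sum_{x\notin Z}f(x)W(x)\,G(fW)(x).$$
Cauchy–Schwarz and (25) now give $\widetilde{\mathbb E}\sum_{x\notin Z}f^2W\ge c\sigma$. By Markov's inequality, (20) and (23), crowded sites contribute only $O(\sigma L^{-1/2}\log L)$ to this sum. Since $f^2\le CN^{2-d}$, it follows that
$$\widetilde{\mathbb E}\sum_{x\text{ good}}W(x)\ge cN^{d-2}.\tag{26}$$

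**Step 3: conclusion.** Let $X'$ be the value of $X$ for the stopped walks, and let $X'(U)$ be the contribution of $U$. Apply the Markov property of the first walk at its visits to good sites, using only first visits in case $J$. Since $G'(0,x)\ge cN^{2-d}$ on $U$, (19) and (26) give
$$\mathbb E[X'(U);X'\ge t]\ge c\,\pi_0\,e^{-(p-1)na/\kappa_*}\ge c\,e^{-(1+O(\delta))\Phi}.$$
There are at least $cL$ permitted values of $N$, and their sets $U$ are disjoint. Summing,
$$\mathbb E[X';X'\ge t]\ge cL\,e^{-(1+O(\delta))\Phi}.$$

For each fixed integer $k\ge2$, (14) and Proposition 3(a) give $\|X'\|_k\le C_kL$. In case $J$ they bound the factorial moments, which suffices. Hölder's inequality yields
$$\mathbb P(X'\ge t)^{1-1/k}\ge c_k\,e^{-(1+O(\delta))\Phi}.$$
The probability that some walk has not left $B'$ by time $T$ is at most $Ce^{-cT^\delta}$. This is negligible because $\Phi\le CL^3$. Letting $T\to\infty$, then $k\to\infty$ and $\delta\to0$, completes the proof of the theorem. ∎
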